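\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Complete space-times in the integrable gauges of lineal gravity}\\[1cm]
{\bf Abstract}
\end{center}

\noindent Martina, Pashaev and Soliani reduced Jackiw--Teitelboim gravity to an integrable reaction-diffusion system by imposing the Heisenberg equation as a gauge condition. Their dissipative solitons describe only pieces of space-time. We prove that the gauge is globally attainable: a self-similar solution, governed by the fourth Painlev\'e equation, has a metric isometric to the whole universal cover of anti-de Sitter space. Hence every simply connected space-time of the theory can be put in this gauge. The same holds for a gauge of the AKNS hierarchy if and only if its dispersion polynomial has degree at least two. In the Heisenberg gauge a complete solution cannot be a travelling wave and cannot have everywhere spacelike slices. In every higher gauge we construct one with both properties.

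\bigskip
\noindent PACS numbers: 04.60.Kz, 04.20.Jb, 02.30.Ik

\section{}

The field equations of Jackiw--Teitelboim gravity \cite{JT} state that an $SL(2,\R)$ connection is flat \cite{BF}, and so do the Lax equations of soliton theory. Martina, Pashaev and Soliani \cite{MPS1,P} used this to relate gauge conditions to integrable evolution equations. Their main result is that, in the gauge defined by the $SO(2,1)$ Heisenberg model, the Zweibein obeys the reaction-diffusion system
\begin{equation}
\partial_t q^\pm\mp\partial_x^2q^\pm\pm2q^+q^-q^\pm=0 .\label{RD}
\end{equation}
Its solitons, the dissipatons, were later interpreted as black holes, and their collisions were analysed \cite{MPS2,PL}. The metrics of elliptic travelling waves were brought to black hole form, with explicit dilatons, in \cite{DW}.

These works go from a solution of (\ref{RD}) to a piece of space-time. For (\ref{RD}) to describe the whole theory one needs the converse, namely that a given space-time can be put in the gauge. Locally this is immediate, since surfaces with the same constant curvature are locally isometric. The same observation underlies the local correspondences between equations of pseudospherical type \cite{CT}. Globally the converse can fail. By Hilbert's theorem \cite{Hil}, no solution of the sine-Gordon equation provides coordinates on the whole hyperbolic plane. In lineal gravity, the sine-Gordon one-soliton coordinates cover the interior of a black hole and a finite neighbourhood of its horizon \cite{GK}. The breakdown of metrics attached to other integrable equations is studied in \cite{Fr}. To our knowledge, no solution of (\ref{RD}) with a complete metric has been given.

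Here we construct such solutions, for (\ref{RD}) and for every higher flow of its hierarchy. We also show why the dissipatons and the travelling waves could not have provided them.

Let us fix the notation, with the normalizations of \cite{MPS1}. The connection and its flatness condition $dJ+J\wedge J=0$ are
\begin{equation}
J=\begin{pmatrix}\varpi&e^-\\ e^+&-\varpi\end{pmatrix},\qquad
de^\pm=\pm2\,\varpi\wedge e^\pm,\qquad d\varpi=e^+\wedge e^- .\label{flat}
\end{equation}
Wherever $e^+\wedge e^-\neq0$, the metric $g=8e^+e^-$ has scalar curvature $-1$ and area element $4|e^+\wedge e^-|$. On a simply connected surface we can write $J=\Psi^{-1}d\Psi$. The spin ${\bf s}=\Psi\sigma_3\Psi^{-1}$ lies on the hyperboloid $\det{\bf s}=-1$, and $g=2\det(d{\bf s})$. The universal cover $\M$ of this hyperboloid is the complete anti-de Sitter space
\begin{equation}
g=2\,\frac{-d\theta^2+d\sigma^2}{\cos^2\sigma},\qquad \theta\in\R,\quad|\sigma|<\frac{\pi}{2}.\label{AdS}
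\end{equation}
By lifting $\bf s$, every simply connected space-time of the theory is mapped into $\M$ by a local isometry. The dilatons on $\M$ are the linear combinations of the components of $\bf s$, that is of
\begin{equation}
\tan\sigma,\qquad\frac{\cos\theta}{\cos\sigma},\qquad\frac{\sin\theta}{\cos\sigma}.\label{dil}
\end{equation}

The integrable gauges are generated by the AKNS hierarchy \cite{AKNS}. For
\[
J_1=\begin{pmatrix}\lambda/2&q^-\\ q^+&-\lambda/2\end{pmatrix},\qquad
L=\begin{pmatrix}a&b^-\\ b^+&-a\end{pmatrix},
\]
the equation $\partial_xL+[J_1,L]=0$ reads
\begin{equation}
\partial_xa=q^+b^--q^-b^+,\qquad\partial_xb^\pm=\pm(\lambda b^\pm-2aq^\pm).\label{res}
\end{equation}
It has a unique formal solution ${\cal R}=\frac12\sigma_3+O(\lambda^{-1})$ with $a^2+b^+b^-=\frac14$. The coefficients of $\cal R$ are differential polynomials in $q^\pm$. Given a real dispersion polynomial $\Omega(\lambda)$, let $J_2$ be the polynomial part of $\Omega{\cal R}$. The \emph{gauge} $\Omega$ is the requirement
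\begin{equation}
J=(J_1\,dx+J_2\,dt)\big|_{\lambda=0}.\label{gauge}
\end{equation}
It turns (\ref{flat}) into the flow $\partial_tJ_1=\partial_xJ_2+[J_1,J_2]$, which does not depend on $\lambda$. The choice $\Omega=\lambda^2$ is the Heisenberg gauge $\partial_t{\bf s}={\bf s}\wedge\partial_x^2{\bf s}$. Its flow is (\ref{RD}), and with $\rho=q^+q^-$ one has
\begin{equation}
e^\pm=q^\pm dx\pm\partial_xq^\pm dt,\qquad e^+\wedge e^-=-\partial_x\rho\;dx\wedge dt.\label{zwei}
\end{equation}
In any of these gauges the slices $t={\rm const}$ are spacelike where $\rho>0$. We call a real solution on an open set $D$ of the $(x,t)$ plane \emph{complete} if $g$ is nondegenerate on $D$ and $(D,g)$ is isometric to $\M$.

Completeness will be recognized by the following criterion. Suppose that $D$ has coordinates $(z,\tau)\in I\times\R$, with $I$ an interval, in which
\begin{equation}
e^\pm=\chi^{\pm1}\big(Q^\pm(z)\,dz+b^\pm(z)\,d\tau\big)\label{sym}
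\end{equation}
for some positive function $\chi$. Suppose also that there are a constant $\omega>0$ and a diffeomorphism $a:I\to\R$ such that
\begin{equation}
a'=Q^+b^--Q^-b^+,\qquad a^2+b^+b^-=-\omega^2.\label{crit}
\end{equation}
\emph{Then the solution is complete.} Indeed, $b^+b^-$ never vanishes, so the usual synchronization of a stationary metric (see \cite{PL,DW}) is possible on all of $D$:
\begin{equation}
T=\tau+\int\frac{Q^+b^-+Q^-b^+}{2b^+b^-}\,dz,\qquad
e^+e^-=-(a^2+\omega^2)\,dT^2+\frac{da^2}{4(a^2+\omega^2)}.\label{sync}
\end{equation}
The map $(z,\tau)\mapsto(a,T)$ is a diffeomorphism onto $\R^2$. The substitution $a=\omega\tan\sigma$, $\theta=2\omega T$ gives (\ref{AdS}).

\section{}

Our main result is the following.

\medskip
\noindent\emph{The gauge $\Omega$ has a complete solution if and only if $\deg\Omega\ge2$. More precisely:}

\noindent a) \emph{for every $m\ge3/8$ the system (\ref{RD}) has a real analytic complete solution}
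\begin{equation}
q^\pm=t^{-\frac12\mp3m}\,Q^\pm\big(x/\sqrt t\,\big),\qquad D=\{t>0,\ x>\xi_0\sqrt t\,\},\label{self}
\end{equation}
\emph{where $\xi_0$ is a real number depending on $m$;}

\noindent b) \emph{for $\deg\Omega\ge3$ there is a complete elliptic travelling wave, defined on a strip, with spacelike slices.}
\medskip

Given any simply connected space-time of the theory, we can pull back a complete solution by the local isometry into $\M$. This gives a global Zweibein and global functions $x,t$, with $dx\wedge dt\ne0$ everywhere, for which (\ref{gauge}) holds. Thus \emph{every gauge with $\deg\Omega\ge2$ can be imposed globally on every simply connected space-time.} On open subsets of $\M$, in particular on the maximally extended black hole of any mass, $(x,t)$ is a single chart.

The low degrees are quickly disposed of. If $\Omega=v\lambda+\nu$, both $e^\pm$ are multiples of $dx+v\,dt$, and $g$ is always degenerate. If $\Omega=\alpha\lambda^2+v\lambda+\nu$ with $\alpha\neq0$, a solution of (\ref{RD}) gives the solution $\exp(\pm\nu t)\,q^\pm(x+vt,\alpha t)$, with an isometric metric. So it suffices to prove a) and b).

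\medskip
We begin with a). Its analytic content is a statement about one ordinary differential equation. \emph{For $0<c\le1/3$ the equation}
\begin{equation}
h''(r)=\frac{c}{\sqrt{h^2+1-r^3}}\label{ode}
\end{equation}
\emph{has a solution on the whole real line, with $h^2+1-r^3>0$ everywhere and $h>0$ for $r\geq1$. Moreover, $h'\to+\infty$ as $r\to+\infty$, and $h'$ has a finite limit as $r\to-\infty$.}

The difficulty is to keep $h$ above the curve $\varphi(r)=\sqrt{r^3-1}$, on which the radicand vanishes. For $r>1$ put $h=\varphi+y$, so that
\begin{equation}
y''=\frac{c}{\sqrt{y(2\varphi+y)}}-\frac{G(r)}{\sqrt r},\qquad
G=\sqrt r\,\varphi''=\frac34\,\frac{1-4r^{-3}}{(1-r^{-3})^{3/2}}.\label{y}
\end{equation}
One finds $G'=\frac98r^{-4}(5+4r^{-3})(1-r^{-3})^{-5/2}>0$. The function $G$ vanishes at $r_*=4^{1/3}\in(\frac32,2)$, and $G(2)>\frac38$. Also $\varphi\ge r$ for $r\ge r_*$. Let us introduce the energy
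\[
E=\frac{\sqrt r}{2}\,y'^2+Gy-c\int_0^y\left(\frac{r}{z(2\varphi+z)}\right)^{1/2}dz .
\]
Along a solution of (\ref{y}), only the explicit dependence on $r$ contributes to $E'$. Since $2r\varphi'=3\varphi+3/\varphi$, we have
\[
\frac{\partial}{\partial r}\,\frac{r}{2\varphi+z}=\frac{z-\varphi-3/\varphi}{(2\varphi+z)^2}.
\]
This is negative for $z\le3$, because $\varphi+3/\varphi\ge2\sqrt3$. Furthermore, the integral in $E$ is at most $\sqrt{2ry/\varphi}$. Hence, as long as $0<y\le3$,
\begin{equation}
E'\ge G'y>0,\qquad E\ge\tfrac12y'^2+Gy-c\sqrt{2ry/\varphi}.\label{en}
\end{equation}
So a negative energy stays negative when $r$ decreases, and it prevents $y$ from vanishing.

For each integer $j\ge3$, start a solution $y_j$ at $r=j$, with $y_j'=0$ and with $y_j\in(0,1)$ so small that its energy $E_j(j)$ is negative. This is possible because the integral in $E$ is of order $\sqrt y$. Continue $y_j$ towards smaller $r$. While $r\ge r_*$ and $0<y_j\le3$, the inequalities (\ref{en}) give $E_j(r)\le E_j(j)<0$ and
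\begin{equation}
\tfrac12y_j'^2+Gy_j+|E_j(r)|\le c\sqrt{2y_j},\label{bound}
\end{equation}
with all terms non-negative. The third term keeps $y_j$ away from zero. The first gives $y_j'^2\le\frac23\sqrt6$, so $|y_j'|<\frac43$. For $r\ge2$ the second gives $y_j\le2c^2/G^2<2$. On $[r_*,2]$, whose length is less than $\frac12$, it follows that $y_j<\frac83$. Therefore $y_j$ reaches neither $0$ nor $3$. It exists on all of $[r_*,j]$, where
\begin{equation}
0<y_j\le\tfrac83,\qquad|y_j'|\le\tfrac43.\label{unif}
\end{equation}

To let $j\to\infty$ we need a lower bound independent of $j$. Fix $r_0\ge r_*$ and take $j\ge r_0+1$. The integrals $\int_{r_0}^{r_0+1}y_j\,dr$ are bounded away from zero. Otherwise, by (\ref{unif}), a subsequence of the $y_j$ would tend to zero uniformly on that interval. Then (\ref{y}) would give $y_j''\to+\infty$ uniformly, against the bound on $y_j'$. Integrating the first inequality in (\ref{en}), we now obtain $E_j\le-\delta$ on $[r_*,r_0]$, with $\delta>0$ independent of $j$. By (\ref{bound}), $y_j\ge\delta^2/(2c^2)$ there, so the $y_j''$ are bounded as well. The Arzel\`a--Ascoli theorem yields a solution $y$ on $[r_*,\infty)$ which satisfies (\ref{unif}) and has $E<0$.

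Next we continue $y$ to $1<r\le r_*$. Here $G\le0$, so $y$ is convex. As long as $y'>0$ during the continuation, we have $y\le y(r_*)<3$, and (\ref{en}) gives
\[
|E(r_*)|\le|G|\,y+c\sqrt{2ry/\varphi}.
\]
This keeps $y$ away from zero on compact subsets of $r>1$. But $y'$ cannot remain positive down to $r=1$, since the convexity of $h$ gives $y'\le h'(r_*)-\varphi'$, and $\varphi'\to+\infty$ as $r\to1$. Thus $y'(r_1)\le0$ at some $r_1\in(1,r_*]$. By convexity $y\ge y(r_1)$ to the left of $r_1$, so the radicand in (\ref{ode}) is at least $y(r_1)^2$ there. Consequently $h$ extends through $r=1$, with $h(1)>0$.

Finally, for $r<1$ the radicand is at least $1-r^3$. So $h$ extends to $-\infty$, and $h''$ is integrable there. At the other end $h'\ge\varphi'-\frac43\to+\infty$. This proves the statement about (\ref{ode}). The solution is analytic, since the equation is.

We now build the fields. Take $c=1/(8m)$ and define, for $F\in\R$,
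\[
N=F^2-3mF+3m^2>0,\qquad H=2m^{3/2}\,h(1-F/m),\qquad S=\sqrt{H^2+4FN}.
\]
With $r=1-F/m$ one has $FN=m^3(1-r^3)$. Hence $S>0$, and (\ref{ode}) becomes $d^2H/dF^2=1/(2S)$. By the limits of $h'$, the function $\xi=-2\,dH/dF$ is a decreasing diffeomorphism of $\R$ onto a half-line $(\xi_0,\infty)$. Using $\xi$ as the independent variable, we get
\begin{equation}
F'=-S,\qquad H'=\tfrac12\xi S.\label{FH}
\end{equation}
The sum $H+S$ is positive, because $H>0$ for $F\le0$, while $S>|H|$ for $F>0$. So we may set
\[
w=\frac{2N}{H+S}>0,\qquad a=\frac{3m}{2}-F,
\]
and then
\[
S=\frac Nw+Fw,\qquad H=\frac Nw-Fw,\qquad N'=2aS .
\]
Differentiating the expression for $H$ gives $H'=(2a+w^2-w')S/w$. Comparison with (\ref{FH}) yields
\begin{equation}
w'=w^2-\tfrac12\xi w+2a.\label{ric}
\end{equation}
Define
\begin{equation}
Q^-=\exp\int\Big(\frac\xi2-w\Big)d\xi,\qquad Q^+=\frac{F}{Q^-},\qquad
b^\pm=\frac\xi2\,Q^\pm\pm(Q^\pm)'.\label{Q}
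\end{equation}
Then $b^-=wQ^-$ and $b^+=(Fw-S)/Q^-=-N/b^-$. From (\ref{ric}) we obtain
\[
(b^-)'=2aQ^-,\qquad(b^+)'=-\frac{2a}{b^-}\Big(S-\frac Nw\Big)=-2aQ^+ .
\]
For the fields (\ref{self}), the left side of (\ref{RD}) equals $-t^{-\frac32\mp3m}\,[(b^\pm)'\pm2aQ^\pm]$, which therefore vanishes. With $\xi=x/\sqrt t$ and $\tau=\log t$, the Zweibein (\ref{zwei}) is
\[
e^\pm=t^{\mp3m}\,(Q^\pm d\xi+b^\pm d\tau),
\]
which has the form (\ref{sym}). Moreover,
\[
Q^+b^--Q^-b^+=S=a',\qquad a^2+b^+b^-=a^2-N=-\tfrac34m^2,
\]
and $a$ maps $(\xi_0,\infty)$ diffeomorphically onto $\R$. The criterion (\ref{crit}) applies, and a) is proved.

The profile is of Painlev\'e type. By (\ref{FH}), the function $\Sigma=\xi F+2H$ satisfies $\Sigma'=F$ and
\[
(\Sigma'')^2=\tfrac14(\xi\Sigma'-\Sigma)^2+4\Sigma'\big(\Sigma'^2-3m\Sigma'+3m^2\big).
\]
Up to rescaling, this is the sigma form of the fourth Painlev\'e equation \cite{JM}, with a pair of complex conjugate parameters. That self-similar solutions of (\ref{RD}) lead to this equation is well known \cite{BP}. What is needed here is a real solution with $\Sigma''\ne0$ all the way from infinity to a pole. The existence theorems for tronqu\'ee solutions \cite{LDT} concern large $\xi$ and do not give this. A question of the same kind for the first Painlev\'e equation was treated in \cite{JK}.

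\medskip
We turn to b), with $n=\deg\Omega\ge3$. We use the standard stationary Lax matrix of the elliptic Korteweg--de Vries wave \cite{Nov}, with a shifted spectral parameter. The task is to choose the constants so that the flow $\Omega$ translates this wave and (\ref{crit}) holds. Let
\[
W(\mu)=(\mu-\eta)(\mu^2-2\gamma\Lambda^2\mu+\Lambda^4),\qquad\eta>0,\quad\Lambda>0,\quad-1<\gamma<0,
\]
and let $2\beta=-\eta-2\gamma\Lambda^2$ be the coefficient of $\mu^2$. Let $\mu(x)$ solve $\mu''=\frac12W'(\mu)$ with $\mu(0)=\eta$ and $\mu'(0)=0$. Then $\mu'^2=W(\mu)$ and $\mu\ge\eta$, and $\mu\to+\infty$ at both ends of a finite interval $I=(-x_0,x_0)$. The function $u=\frac12(\mu+\beta)$ is positive, since $\gamma<0$. For a real $\epsilon$ with $\epsilon^2<\eta$, put $k=\lambda-\epsilon$ and
\begin{gather*}
Q^+=u\exp(\epsilon x),\qquad Q^-=\exp(-\epsilon x),\qquad a=\tfrac12\big[k(k^2-\mu)-\mu'\big],\\
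b^-=(k^2-\mu)\exp(-\epsilon x),\qquad b^+=\big[u(k^2-\mu)-a'\big]\exp(\epsilon x).
\end{gather*}
These functions satisfy (\ref{res}) with $q^\pm=Q^\pm$. The equations for $a$ and $b^-$ hold by definition. The one for $b^+$ reduces to $\mu'''=(3\mu+2\beta)\mu'$, the derivative of the equation for $\mu$. By Taylor's formula for $W$ at $\mu$,
\begin{equation}
4(a^2+b^+b^-)=\mu'^2+2\mu''(k^2-\mu)+(k^2+4u)(k^2-\mu)^2=W(k^2).\label{curve}
\end{equation}
The uniqueness of $\cal R$ then gives ${\cal R}=L/\sqrt{W(k^2)}$, where $L$ has the entries just defined and the root behaves like $k^3$ at infinity. Expand
\[
\frac{\Omega(\lambda)}{\sqrt{W(k^2)}}=p(\lambda)+\frac f\lambda+O(\lambda^{-2}),
\]
with $p$ a polynomial, and assume for the moment that
\begin{equation}
f=0,\qquad p(0)\neq0.\label{cond}
\end{equation}
Then $\Omega-p\sqrt W=v\lambda+\nu+O(\lambda^{-1})$ for some real $v$ and $\nu$, whence
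\[
J_2=pL+vJ_1+\tfrac12\nu\sigma_3 .
\]
The term $pL$ does not contribute to the flow, which is therefore solved by
\begin{equation}
q^\pm=\exp(\pm\nu t)\,Q^\pm(x+vt).\label{wave}
\end{equation}
Its Zweibein has the form (\ref{sym}), with $z=x+vt$, $\tau=p(0)\,t$, and $b^\pm$ taken at $\lambda=0$.

At $\lambda=0$ the right side of (\ref{curve}) is $W(\epsilon^2)<0$, as (\ref{crit}) requires. In particular $b^+b^-<0$. Since $\mu>\epsilon^2$, we have $b^-<0<b^+$. Both $Q^\pm$ are positive, so the slices are spacelike and $a'=Q^+b^--Q^-b^+<0$. Also $a\to\mp\infty$ as $z\to\pm x_0$, because $|\mu'|\sim\mu^{3/2}$ dominates there. Hence the solution is complete.

It remains to arrange (\ref{cond}). Take first $\Omega=\lambda^n$ and $\Lambda=1$, and define $d_j(\gamma,\eta)$ by
\[
(1-\eta z)^{-1/2}(1-2\gamma z+z^2)^{-1/2}=\sum_{j\ge0}d_jz^j .
\]
Thus $d_j(\gamma,0)$ is the Legendre polynomial $P_j(\gamma)$. The number $f$ is a residue at infinity, so it can be computed in the variable $k$. This gives
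\[
f=Z_n(\epsilon)=\sum_{0\le 2j\le n-2}\binom{n}{2j+2}d_j\,\epsilon^{\,n-2-2j},\qquad
p(0)=Z_{n-1}(\epsilon)=\frac1n\,\frac{\partial Z_n}{\partial\epsilon}.
\]
So we need a simple zero of $Z_n$ with $\epsilon^2<\eta$.

If $n=2\ell+3$, then $Z_n=nd_\ell\,\epsilon+O(\epsilon^3)$. We take $\epsilon=0$, any $\gamma\in(-1,0)$ with $P_\ell(\gamma)\ne0$, and $\eta$ small. If $n=4$, then $Z_4=6\epsilon^2+\gamma+\eta/2$. We take a small $\epsilon>0$, with $\eta=2\epsilon^2$ and $\gamma=-7\epsilon^2$. If $n=2\ell+2$ with $\ell\ge2$, then
\[
Z_n=d_\ell+\binom n2d_{\ell-1}\,\epsilon^2+O(\epsilon^4).
\]
The polynomial $P_\ell$ has a simple zero $\gamma_0\in(-1,0)$, and $P_{\ell-1}(\gamma_0)\neq0$. For $\eta=2\epsilon^2$, the implicit function theorem gives $\gamma=\gamma_0+O(\epsilon^2)$ with $Z_n=0$. At this point $\partial Z_n/\partial\epsilon=n(n-1)P_{\ell-1}(\gamma_0)\,\epsilon+O(\epsilon^3)$, which is not zero for small $\epsilon>0$.

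For a general $\Omega$, which we may take monic, keep these values of $\gamma$ and $\eta$, and use the parameters $(\gamma,\Lambda^2\eta,\Lambda\epsilon)$ with $\Lambda$ large. By homogeneity,
\[
\Lambda^{2-n}f=Z_n(\epsilon)+O(\Lambda^{-1}),\qquad\Lambda^{3-n}p(0)=Z_{n-1}(\epsilon)+O(\Lambda^{-1}),
\]
uniformly for bounded $\epsilon$. So $f$ still changes sign close to the simple zero of $Z_n$, where $p(0)\ne0$ and $\epsilon^2<\eta$. This proves b).

\medskip
Let us return to the Heisenberg gauge, and show that three simpler classes of solutions contain no complete one.

First, \emph{a smooth solution on a connected open set $D'$ has no complete restriction if $\partial_x\rho$ vanishes somewhere in $D'$.} This covers all regular multi-dissipatons and all regular solutions with $\rho$ periodic in $x$. Suppose that the restriction to $D$ were complete. By (\ref{zwei}), $D\neq D'$, so some path in $D'$ lies in $D$ except for its end point. The connection is smooth along the whole path, so $\bf s$ has a limit there. But $\bf s$ is a covering map on $D$, being a local isometry of a geodesically complete surface \cite{ON}. The path would then converge in $D$, a contradiction.

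Second, \emph{no travelling wave is complete}, even if poles are allowed on the boundary of its domain. For fields of the form (\ref{wave}), the system (\ref{RD}) reads $(Q^\pm)''=\pm v(Q^\pm)'+(\nu+2\rho)Q^\pm$. It has the integrals
\[
Q^-(Q^+)'-Q^+(Q^-)'=v\rho+C_1,\qquad(Q^+)'(Q^-)'=\rho^2+\nu\rho+C_2 .
\]
Hence $\rho'^2=(v\rho+C_1)^2+4\rho(\rho^2+\nu\rho+C_2)$, and $\rho$ is bounded below. On the other hand, the contraction of the Killing vector $\partial_t-v\partial_x$ with $e^+\wedge e^-$ is $d\rho$. On $\M$, the function attached in this way to a nonzero Killing vector is a constant plus a nonzero combination of (\ref{dil}). No such function is bounded below.

Third, \emph{no complete solution has $\rho>0$ everywhere.} As in Hilbert's theorem, the reason is an area bound. In the coordinates (\ref{AdS}) each slice would be a graph $\theta=\theta_t(\sigma)$ over $|\sigma|<\pi/2$, with slope between $-1$ and $1$. Since $\partial_x\rho\ne0$, the function $\rho$ decreases along all slices towards the same boundary, say $\sigma=\pi/2$. By (\ref{zwei}), the area between two slices in the half $\sigma>0$ satisfies
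\[
2\int_0^{\pi/2}\frac{|\theta_{t_2}-\theta_{t_1}|}{\cos^2\sigma}\,d\sigma\le4\int_{t_1}^{t_2}\rho\big|_{\sigma=0}\,dt<\infty .
\]
So all slices have the same limit $\theta_\infty$ as $\sigma\to\pi/2$. They lie in $|\theta-\theta_\infty|<\pi$ and cannot fill $\M$.

Half of $\M$, however, can be covered by an elementary solution which is regular on the whole plane. It belongs to the familiar accelerated-frame reduction of equations of Schr\"odinger type:
\begin{equation}
q^+=\exp\big(xt+\tfrac23t^3\big),\qquad q^-=-\tfrac12(x+t^2)\exp\big(-xt-\tfrac23t^3\big).\label{elem}
\end{equation}
With $X=x+t^2/2$, its metric is $g=4\,dX\,dt-(4X+2t^2)\,dX^2$. Let $Y\exp(iU)$ be a complex solution of the Airy equation $\psi''+\frac12X\psi=0$, normalized by $Y^2U'=1$. Then $Y''+\frac12XY=Y^{-3}$, and the substitution
\[
\tan\sigma=\tfrac12Y^2t+YY',\qquad\theta=2U-\sigma
\]
turns (\ref{AdS}) into $g$. Since $Y$ grows faster than exponentially as $X\to-\infty$ and tends to zero as $X\to+\infty$, the range of $U$ is a half-line. So (\ref{elem}) describes exactly the future $\theta+\sigma>{\rm const}$ of a complete null geodesic. Its part $X>0$ is a region of the same kind, and there $\rho<0$, as for the dissipatons. After a translation in $\theta$, every subset of $\M$ on which $\theta$ is bounded below is therefore described with this sign of $\rho$, which is the sign required by the resonant Schr\"odinger equation of \cite{PL}.

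\medskip
We close with some remarks on the complete solution (\ref{self}). By (\ref{sync}), the global coordinates, and with them all the dilatons (\ref{dil}), are given by
\[
\tan\sigma=\sqrt3-\frac{2t\,q^+q^-}{\sqrt3\,m},\qquad
\theta=\sqrt3\,m\Big(\log t+\int\frac{H}{2N}\,d\xi\Big).
\]
The pole of $\rho$ on the curve $x=\xi_0\sqrt t$ is one of the two conformal boundaries, and is not a singularity of space-time. The field $q^+$ changes sign once on each slice. There the slice turns from spacelike to timelike while the metric stays regular, and this is how the area bound is avoided.

Translations of the global time $\theta$ act as the dilations of (\ref{RD}). Hence the gauge also descends to the quotients of $\M$ by these translations, with dilations as transition maps. Among them is the hyperboloid itself, which becomes de Sitter space when $g$ is replaced by $-g$.

Two questions are left open. We do not know whether a complete solution of (\ref{RD}) can be defined on the whole $(x,t)$ plane, or whether one can have $\rho<0$ everywhere.

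\end{document}
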